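\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb,booktabs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\rank}{R}
\DeclareMathOperator{\brank}{\underline{R}}
\DeclareMathOperator{\tens}{T}
\DeclareMathOperator{\Var}{Var}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\un}[1]{\langle #1\rangle}
\newcommand{\dg}{\trianglerighteq}
\newcommand{\eps}{\varepsilon}

\title{Tensor rank of complete graph tensors\\ up to a constant factor per edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
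We show that the tensor defined by the complete graph on $k$ vertices, with dimension $n$ on every edge, has rank at most $(C\sqrt n)^{\binom k2}$ once $k$ exceeds a fixed power of $\log n$. Here $C$ is an absolute constant. Flattening gives the lower bound $(\sqrt n)^{\binom k2}$, so the rank per edge is $\Theta(\sqrt n)$. Christandl, Vrana and Zuiddam obtained $n^{0.773}$ per edge for large $n$, and Khoruzhii and Zhou recently obtained $n^{1/2+o(1)}$. For every fixed $k$ we also prove that the border rank is at most $n^{k^2/4}\exp(O((\log\log n)^3))$. The proofs use an explicit catalytic degeneration whose total loss on each edge stays bounded as the dimension grows.
\end{abstract}

\section{Introduction}

Give each edge of a graph $G=(V,E)$ an index that ranges over $n$ values, and let each vertex hold the indices of its incident edges. Summing over all indices gives the graph tensor
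\[
\tens_n(G)=\sum_{u\in\{0,\dots,n-1\}^E}\ \bigotimes_{v\in V}\Bigl(\bigotimes_{e\ni v}b_{u_e}\Bigr),
\]
where $b_0,b_1,\dots$ are standard basis vectors. We write $\tens(G)=\tens_2(G)$, so that $\tens(G)^{\otimes N}\cong\tens_{2^N}(G)$. The triangle gives the matrix multiplication tensor. We study the rank $\rank$ and the border rank $\brank$ for the complete graph $K_k$. Throughout, $\log$ has base $2$.

Christandl, Vrana and Zuiddam \cite{CVZ} proved that for $k\ge4$
\[
\log\rank(\tens(K_k)^{\otimes N})\le 0.772943\tbinom k2N+o(N).
\]
Brand et al.\ \cite[Theorem~48]{BCK} lowered the constant to $0.772318$. After OpenAI proved the bound $\omega\le9/4$ for matrix multiplication \cite{OAI}, Khoruzhii \cite{Kho} and Zhou \cite{Zho} independently showed that
\begin{equation}\label{known}
\log\rank(\tens(K_k)^{\otimes N})\le \tfrac14k^2N+o(N)
\end{equation}
for each fixed $k$. The coefficient $k^2/4$ cannot be lowered. For even $k$ this follows by flattening along a balanced cut. For odd $k$ it was deduced by Wang, Cao, Li and Gao, and independently by Pokutta, from OpenAI's lower bounds for rectangular matrix multiplication; see \cite[Section~2.2]{WCLG}.

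What remains to be improved is the term $o(N)$, for which \eqref{known} gives neither a rate nor a dependence on $k$. Our main result replaces it, for large complete graphs, by a constant per edge:
\begin{equation}\label{maineq}
\log\rank(\tens(K_k)^{\otimes N})= \tfrac14k^2N+O(k^2)\qquad\text{whenever }k\ge N^{11}.
\end{equation}
For each fixed $k$, we replace it by $O(N^{3/4}\log^3N)$ for rank and by $O(\log^3N)$ for border rank.

Our method builds on two ideas from \cite{OAI}. One is to decompose polynomial multiplication tensors into smaller ones. The other is to separate summands that share a leg by means of a convolution constraint and convex weights. Such sums are studied by Li \cite{Li} under the name semidirect sums, and Pass \cite{Pas} gave a constructive proof of $\omega\le 9/4$. The additional work here is to keep the total loss bounded. We attach to each edge a single auxiliary tensor that serves for all separations on that edge. We use the part of the edge already built to make later steps more accurate. Finally, we build further edges from what is left of the auxiliary tensors. The proofs do not use the results quoted above.

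In terms of entanglement, \eqref{maineq} counts the GHZ states that $k$ parties need in order to share $N$ EPR pairs between every two of them, by stochastic local operations and classical communication. The answer is $N/2+O(1)$ states per pair of parties, for an exact conversion with no catalyst.

\subsection{Preliminaries}

Tensors are complex and have legs indexed by $V=[k]$, where $k\ge2$. The operations $\otimes$ and $\oplus$ act leg by leg. We write $\phi\ge\psi$ if linear maps on the legs take $\phi$ to $\psi$, and then call $\psi$ a restriction of $\phi$.

For nonempty $S\subseteq V$, let $\un m_S=\sum_{0\le h<m}\bigotimes_{v\in S}b_h$, with one-dimensional legs outside $S$. Put $\un m_\emptyset=1$ and $\un m=\un m_V$. Then $\un m_S\ge\un m_{S'}$ for $S'\subseteq S$, the product $\un m\otimes\phi$ is a direct sum of $m$ copies of $\phi$, and $\rank(\phi)\le m$ means $\un m\ge\phi$. For $W\subseteq V$ let $K_W$ be the complete graph on $W$, so that $\tens_n(K_W)=\bigotimes_{e\in\binom W2}\un n_e$.

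\begin{definition}
Let $D\ge1$ be an integer. We write $\phi\dg_D\psi$, and speak of a \emph{degeneration of order $D$}, if there are matrices $A_v(\eps)$ of Laurent polynomials with exponents in $[-D,D]$ such that $(\bigotimes_vA_v(\eps))\phi-\psi$ contains only positive powers of $\eps$. We omit $D$ when it is not needed.
\end{definition}

Thus $\un m\dg\psi$ implies $\brank(\psi)\le m$. Composing with a restriction or tensoring with a fixed tensor does not change the order. We also use the following standard rules, the last of which is Bini's interpolation \cite{Bin}.

\begin{lemma}\label{rules}
Suppose that $\phi\dg_D\psi$ and $\phi'\dg_{D'}\psi'$.
\begin{enumerate}
\item[(i)] We have $\phi\oplus\phi'\dg_{\max(D,D')}\psi\oplus\psi'$ and $\phi\otimes\phi'\dg_{D+D'}\psi\otimes\psi'$.
\item[(ii)] If $\psi=\phi'$, then $\phi\dg_{(k+2)DD'}\psi'$.
\item[(iii)] We have $\un{kD+1}\otimes\phi\ge\psi$.
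\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take direct sums or tensor products of the matrices. For (ii), substitute $\eps^{kD'+1}$ for $\eps$ in the first degeneration and compose. For (iii), note that $(\bigotimes_vA_v(\eps))\phi$ is a polynomial of degree at most $kD$. Its constant term is a linear combination of its values at $kD+1$ nonzero points.
\end{proof}

\subsection{Our results}

Implied constants are absolute unless we say otherwise.

\begin{theorem}\label{main}
For all $N\ge1$ and $k\ge\max(2,N^{11})$,
\[
\log\rank(\tens(K_k)^{\otimes N})\le\tfrac14k^2N+O(k^2).
\]
\end{theorem}

\begin{corollary}\label{peredge}
There is an absolute constant $C$ such that, for all $n,k\ge2$ with $k\ge\lceil\log n\rceil^{11}$,
\[
\sqrt n\ \le\ \rank(\tens_n(K_k))^{1/\binom k2}\ \le\ C\sqrt n.
\]
\end{corollary}
\begin{proof}
A balanced cut gives a flattening of rank $n^{\lfloor k^2/4\rfloor}\ge(\sqrt n)^{\binom k2}$. For the upper bound take $N=\lceil\log n\rceil$. Since $N\le k$, we have $\frac14k^2N=\frac12\binom k2\log n+O(k^2)$.
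\end{proof}

Our second result covers every fixed $k$.

\begin{theorem}\label{fixed}
For $k\ge2$ and $N\ge2$, with implied constants depending on $k$,
\begin{align*}
\log\brank(\tens(K_k)^{\otimes N})&\le\tfrac14k^2N+O(\log^3N),\\
\log\rank(\tens(K_k)^{\otimes N})&\le\tfrac14k^2N+O(N^{3/4}\log^3N).
\end{align*}
\end{theorem}

The following table compares the upper bounds on $\log\rank(\tens(K_k)^{\otimes N})$.

\begin{center}
\begin{tabular}{llll}
\toprule
 & main term & error term & range\\
\midrule
\cite{CVZ} & $0.772943\binom k2N$ & $o(N)$ & fixed $k\ge4$\\[2pt]
\cite{BCK} & $0.772318\binom k2N$ & $o(N)$ & fixed $k\ge4$\\[2pt]
\cite{Kho,Zho} & $k^2N/4$ & $o(N)$ & fixed $k$\\[2pt]
Theorem~\ref{fixed} & $k^2N/4$ & $O(N^{3/4}\log^3N)$ & fixed $k$\\[2pt]
Theorem~\ref{main} & $k^2N/4$ & $O(k^2)$ & $k\ge N^{11}$\\
\bottomrule
\end{tabular}
\end{center}

Theorem~\ref{main} rests on the following degeneration. It has a catalyst $\un Z$, which is returned unchanged, and it yields unit tensors on small sets of legs as a by-product. From now on,
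\[
\ell=\lceil\log 2k\rceil.
\]

\begin{theorem}\label{catalytic}
Let $2\le\kappa\le k$ and $N\ge1$. There are positive integers $X,Z,D$ with
\[
X\le\tfrac14\kappa^2N+\tbinom\kappa2\ell+O\bigl(\kappa^2+\kappa^{3/2}\sqrt N\bigr),
\qquad \log(ZD)=O(\kappa^4N^7\ell^2),
\]
and the following property. Let $W\subseteq V$ have size $\kappa$. For each $e\in\binom W2$ and each integer $d$ with $12\le d\le\ell$, let $S_{e,d}\subseteq V$ be any set of size at most $2d^2$. Then
\[
\un{2^X}\otimes\un Z\ \dg_D\ \un Z\otimes\tens(K_W)^{\otimes N}\otimes\bigotimes_{e,d}\un2_{S_{e,d}}.
\]
\end{theorem}

\subsection{Questions}

We have not optimised the exponent $11$ in Theorem~\ref{main}, and we have not been able to remove the hypothesis on $k$.

\begin{question}
Is $\rank(\tens_n(K_k))=O(n^{k^2/4})$ for every fixed $k$?
\end{question}

For $k=3$ this asks whether matrix multiplication has rank $O(n^{9/4})$. Our construction also pays a constant factor to start each edge, and we do not know whether that is necessary.

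\begin{question}
For fixed $n$, does $\rank(\tens_n(K_k))^{1/\binom k2}$ tend to $\sqrt n$ as $k\to\infty$?
\end{question}

\subsection{Outline}

Section~\ref{seccat} constructs the degeneration of Theorem~\ref{catalytic}. Section~\ref{secrank} removes the catalyst, passes from degeneration to restriction, and proves Theorems~\ref{main} and~\ref{fixed}.

\section{Catalytic degeneration to the complete graph tensor}\label{seccat}

We first prove a few degenerations of polynomial multiplication tensors and combine them into one step that enlarges an edge. We then apply this step many times, to randomly chosen edges.

\subsection{Preliminaries}

\begin{definition}
For $r\in V$ and a vector $a\in\NN^V$ of positive integers, let
\[
P_r(a)=\sum_u\bigotimes_{v\in V}b_{u_v},
\]
where the sum is over all $u$ with $0\le u_v<a_v$ for $v\ne r$ and $u_r=\sum_{v\ne r}u_v$. We call $r$ the \emph{root}, and put $|a|=2+\sum_{v\in V}(a_v-1)$.
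\end{definition}

This is the tensor of the map that multiplies polynomials in $\CC[z]_{<a_v}$, one for each $v\ne r$, and outputs the product at $r$. It does not depend on $a_r$, and lowering the entries of $a$ is a restriction. Evaluation and interpolation give $\rank(P_r(a))\le|a|$.

Let $e=\{r,i\}$, and let $\phi_0,\phi_1$ have the same spaces on the legs outside $e$. We write $\phi_0\boxplus_e\phi_1$ for the sum that is direct on the legs $r$ and $i$ and shares the other legs. Let $\delta_i$ be the $i$th unit vector.

The first lemma writes out an exact sequence familiar from the theory of matrix pencils.

\begin{lemma}[Exchange]\label{exchange}
Let $e=\{r,i\}$ with $r\ne i$, and let $m\ge2$ and $x\ge1$ be integers with $(m-1)x\ge|a|$. Then
\[
\un{m-1}_e\otimes P_r(a+x\delta_i)\ \dg_1\ \bigl(\un m_e\otimes P_r(a)\bigr)\boxplus_eP_i(a).
\]
\end{lemma}
\begin{proof}
Put $c=\sum_{v\notin e}(a_v-1)$ and $H=(m-1)x$, so that $H\ge a_i+a_r+c$. Let $h$ be the product of the inputs on the legs outside $e$. It has degree at most $c$. The left side is the map that takes $g=(g_1,\dots,g_{m-1})\in\CC[z]_{<a_i+x}^{m-1}$ at leg $i$ and outputs $hg$ at leg $r$.

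For $\beta\in\{a_i,a_i+c\}$ consider the sequence
\[
0\longrightarrow\CC[z]_{<\beta}^{m}\xrightarrow{\ \iota\ }\CC[z]_{<\beta+x}^{m-1}\xrightarrow{\ \pi\ }\CC^{H-\beta}\longrightarrow0.
\]
Here $\iota(f_0,\dots,f_{m-1})=(z^xf_{t-1}-f_t)_{t=1}^{m-1}$, and $\pi(g)$ lists the coefficients $G_\beta,\dots,G_{H-1}$ of the polynomial $G=\sum_tz^{(m-1-t)x}g_t$.

If $g=\iota(f)$, then $G=z^Hf_0-f_{m-1}$, so $\pi\iota=0$. If $\iota(f)=0$, then $f_t=z^{tx}f_0$ for all $t$, and $\beta\le H$ forces $f=0$. Every monomial of degree less than $H$ occurs as some $G$, so $\pi$ is surjective. Since $(m-1)(\beta+x)=m\beta+(H-\beta)$, the sequence is exact.

Multiplication by $h$ commutes with $\iota$. After we choose complements to the images of $\iota$ on legs $i$ and $r$, the tensor is therefore block triangular. The diagonal block on the images is $\un m_e\otimes P_r(a)$.

The other diagonal block is the map induced on the quotients. It sends $(G_y)_{a_i\le y<H}$ to the coefficients $\sum_{w=0}^ch_wG_{y-w}$ for $a_i+c\le y<H$. Relabel the coordinates on both legs by $y\mapsto H-1-y$. The index on leg $i$ then equals the index on leg $r$ plus $w$. So this block is $P_i(a)$ with $a_r$ replaced by $H-a_i-c\ge a_r$, and it restricts to $P_i(a)$ by a map on leg $r$.

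The only off-diagonal block takes the complement on leg $i$ to the image on leg $r$. Scaling the complement on leg $i$ by $\eps$ and the complement on leg $r$ by $\eps^{-1}$ removes it.
\end{proof}

We now define the auxiliary tensor attached to an edge $e$. Fix sets $S_{e,d}$ as in Theorem~\ref{catalytic}, and for $v\notin e$ put
\[
\lambda(v)=\min\bigl(\{\ell\}\cup\{d-1: v\in S_{e,d}\}\bigr).
\]
Then
\begin{equation}\label{kraft}
\sum_{v\notin e}2^{-\lambda(v)}\le k2^{-\ell}+\sum_{d\ge12}2d^2\,2^{1-d}\le\frac12+\frac{171}{512}<1.
\end{equation}

\begin{definition}
Write $e=\{r,i\}$ with $r<i$. Let $\sigma$ be a positive multiple of $2^\ell$ and let $U\in\NN$. The \emph{strip} $\Sigma_e(\sigma,U)$ is the tensor $P_r(a)$ with $a_r=1$, $a_i=U$, and $a_v=2^{-\lambda(v)}\sigma$ for $v\notin e$.
\end{definition}

By \eqref{kraft}, this vector satisfies $\sum_{v\notin e}a_v<\sigma$ and $|a|\le U+\sigma$. A strip turns $\boxplus_e$ into a direct sum, and a strip remains in each summand.

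\begin{lemma}[Separation]\label{separation}
Let $\sigma=\sigma_0+\sigma_1$, where $\sigma_0$ and $\sigma_1$ are positive multiples of $2^\ell$. Then
\[
(\phi_0\boxplus_e\phi_1)\otimes\Sigma_e(\sigma,U)\ \dg_{2(U+\sigma)}\ \bigoplus_{h\in\{0,1\}}\phi_h\otimes\Sigma_e(\sigma_h,U).
\]
\end{lemma}
\begin{proof}
Consider a term of $\phi_h$ times a term $u$ of the strip. Legs $r$ and $i$ both determine $h$. For $v\notin e$ let $\theta_v=2^{1-\lambda(v)}\sigma_0-1$, which is an odd integer. Put $h_v=0$ if $2u_v<\theta_v$, and $h_v=1$ otherwise.

Scale the basis vectors by powers of $\eps$. Use the exponent $h_v(2u_v-\theta_v)$ on each leg $v\notin e$, the exponent $h(2u_i+\sum_{v\notin e}\theta_v)$ on leg $i$, and the exponent $-2hu_r$ on leg $r$. Since $u_r-u_i=\sum_{v\notin e}u_v$, the total exponent is
\[
\sum_{v\notin e}(h_v-h)(2u_v-\theta_v).
\]
The summand for $v$ is zero if $h_v=h$ and positive otherwise. Hence the surviving terms are those with $h_v=h$ for all $v\notin e$, and the resulting sum is direct on every leg. For given $h$, the index $u_v$ ranges over an interval of length $2^{-\lambda(v)}\sigma_h$. Shifting the indices gives $\Sigma_e(\sigma_h,U)$.
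\end{proof}

The two lemmas combine into the basic step.

\begin{lemma}[Step]\label{step}
Let $e=\{r,i\}$ with $r\neq i$, in either order. Let $M\ge2$, $x$, $s$ and $\sigma$ be positive integers such that $(M-1)x\ge|a|$, $s\ge M^4$, and $2^\ell(M+1)$ divides $\sigma$. Put $\sigma_0=M\sigma/(M+1)$ and $\sigma_1=\sigma/(M+1)$. Then there are integers $s_0\ge(1+2/M)s$ and $s_1\ge s$ with
\begin{multline*}
P_r(a+x\delta_i)\otimes\un s_e\otimes\Sigma_e(\sigma,M\sigma)\\
\dg\ \bigl(P_r(a)\otimes\un{s_0}_e\otimes\Sigma_e(\sigma_0,M\sigma_0)\bigr)
\oplus\bigl(P_i(a)\otimes\un{s_1}_e\otimes\Sigma_e(\sigma_1,M\sigma_1)\bigr).
\end{multline*}
\end{lemma}
\begin{proof}
Let $q=\lfloor s/(M^2-1)\rfloor$. Since $s\ge M^4$, we have $q\ge s/M^2$. Restrict $\un s_e$ to $\un{q(M+1)}_e\otimes\un{M-1}_e$. Lemma~\ref{exchange} with $m=M$, followed by Lemma~\ref{separation}, gives the direct sum of the two tensors
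\begin{gather*}
P_r(a)\otimes\un{qM(M+1)}_e\otimes\Sigma_e(\sigma_0,M\sigma),\\
P_i(a)\otimes\un{q(M+1)}_e\otimes\Sigma_e(\sigma_1,M\sigma).
\end{gather*}

In the first summand, $M\sigma=M\sigma_0+\sigma_0$. Apply Lemma~\ref{exchange} to the strip, with $m=M+2$ and $x=\sigma_0$, and keep only the first block. The hypothesis holds because the vector $a'$ that defines $\Sigma_e(\sigma_0,M\sigma_0)$ has $|a'|\le(M+1)\sigma_0$. We get
\[
\un{M+1}_e\otimes\Sigma_e(\sigma_0,M\sigma)\dg_1\un{M+2}_e\otimes\Sigma_e(\sigma_0,M\sigma_0).
\]
So we can take $s_0=qM(M+2)$.

In the second summand, restrict the strip index with range $[0,M\sigma)$ to the intervals $[h\sigma,h\sigma+M\sigma_1)$ for $0\le h<M$. The root index of the strip then lies in $[h\sigma,(h+1)\sigma)$, so it determines $h$. Thus $\Sigma_e(\sigma_1,M\sigma)\ge\un M_e\otimes\Sigma_e(\sigma_1,M\sigma_1)$, and we can take $s_1=qM(M+1)$.
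\end{proof}

To double the parameter $M$, we apply Lemma~\ref{separation} to $\un2_e=1\boxplus_e1$. If $2^{\ell+1}$ divides $\sigma$, this gives
\begin{equation}\label{double}
\un2_e\otimes\Sigma_e(\sigma,M\sigma)\ \dg\ \un2\otimes\Sigma_e\bigl(\sigma/2,\,2M\cdot\sigma/2\bigr).
\end{equation}
The last lemma takes a strip apart at the end of the construction.

\begin{lemma}[Release]\label{release}
We have
\[
\Sigma_e(\sigma,M\sigma)\ \dg\ \un{2^{-\ell}\sigma}\otimes\un M_e\otimes\bigotimes_{d=12}^{\ell}\un2_{S_{e,d}}.
\]
\end{lemma}
\begin{proof}
Let $r\in S\subseteq V$ with $|S|\ge2$, and suppose that $a_v=1$ for $v\notin S$. Obtain $a'$ from $a$ by multiplying the entries in $S$ by $m$. We claim that
\begin{equation}\label{split}
P_r(a')\dg_{\alpha m^2}\un m_S\otimes P_r(a),\qquad\text{where }\alpha=\sum_{v\in S\setminus\{r\}}a_v.
\end{equation}

The function $f(y)=\max_{h\in\mathbb Z}(2hy-h(h+1))$ is convex, has slope $2h$ on $[h,h+1]$, and satisfies $0\le f\le m^2$ on $[0,m]$. For a term $u$ of $P_r(a')$ and $v\in S\setminus\{r\}$, put $y_v=(u_v+\frac12)/a_v$. The weighted mean $\bar y=\alpha^{-1}\sum_va_vy_v$ depends only on $u_r$. Use the exponent $a_vf(y_v)$ of $\eps$ on leg $v$ and the exponent $-\alpha f(\bar y)$ on leg $r$. These are integers.

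By convexity the total exponent is nonnegative. No $y_v$ is an integer, so the total is zero exactly when all $y_v$ lie in one interval $(h,h+1)$. In that case $\bar y$ lies in the same interval, and every leg in $S$ determines $h$. For each $h\in\{0,\dots,m-1\}$ the surviving terms form a shifted copy of $P_r(a)$. This proves \eqref{split}.

Apply \eqref{split} to the strip with $S=V$ and $m=2^{-\ell}\sigma$. This leaves $a_i=M2^\ell$ and $a_v=2^{\ell-\lambda(v)}$ for $v\notin e$. Then, for $d=\ell,\dots,1$, apply it with $m=2$ and $S=e\cup\{v:\lambda(v)<d\}$. For $d\ge12$ this set contains $S_{e,d}$. The tensor that remains at the end is $\un M_e$.
\end{proof}

For later use we note that Lemma~\ref{step}, relation \eqref{double} and Lemma~\ref{release} are compositions of at most $3$, $1$ and $\ell+1$ degenerations respectively, each of order $(M\sigma)^{O(1)}$.

\subsection{Proof of Theorem~\ref{catalytic}}\label{secproofcat}

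\begin{proof}[\unskip\nopunct]
\textbf{Schedule.} Let $J$ be the least integer with $\sum_{j=1}^J2^{j/2}\ge N$. Then $2^{J/2}\le\sqrt2N$. Put $\nu_j=2^{j/2}$ for $j<J$ and $\nu_J=N-\sum_{j<J}\nu_j$. The construction has $J$ phases. Phase $j$ uses the parameter $M=2^j$ and has
\[
L_j=\bigl\lceil\tfrac{\ln2}{4}\,\kappa^2\,2^j\nu_j\bigr\rceil
\]
steps. The total number of steps is $L=O(\kappa^2N^3)$. For $1\le j\le J+1$ put
\[
y_j=14+\nu_1+\dots+\nu_{j-1}-(j-1).
\]
The expression $5j-1-\sum_{1\le h<j}2^{h/2}$ is largest at $j=5$, where it is less than $14$. Hence $y_j\ge4j$ for $j\le J$.

Choose an initial root $r_0\in W$, legs $i_1,\dots,i_L\in W$ and an integer $Y_0$, all to be specified later. Define vectors $a^{(t)}$ backwards by
\begin{equation}\label{lengths}
a^{(L)}=(1,\dots,1),\qquad
a^{(t-1)}=a^{(t)}+\Bigl\lceil\frac{|a^{(t)}|}{M-1}\Bigr\rceil\delta_{i_t},
\end{equation}
where $M$ is the parameter of step $t$. Since $M\le2^J$, we have $|a^{(t-1)}|+2^J\le\frac M{M-1}(|a^{(t)}|+2^J)$. Since also $\sum_j2^{-j}\nu_j=O(1)$, it follows that
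\begin{equation}\label{fuel}
\log|a^{(0)}|\le J+1+\sum_{j=1}^J\frac{L_j}{(2^j-1)\ln2}
\le\tfrac14\kappa^2N+O(\kappa^2+\sqrt N).
\end{equation}

\textbf{Procedure.} After step $t$ we hold a direct sum in which every summand has the form
\[
P_r(a^{(t)})\otimes\un{2^y}\otimes\bigotimes_{e\in\binom W2}\bigl(\un{s_e}_e\otimes\Sigma_e(\sigma_e,M\sigma_e)\bigr).
\]
The parameters $r$, $y$, $s_e$ and $\sigma_e$ depend on the summand. We call $\un{2^y}$ its \emph{reserve}. Let $B=2^J\prod_j(2^j+1)^{L_j}$. We start from a single summand with $r=r_0$, $y=Y_0$, $M=2$, $s_e=2^{14}$ and $\sigma_e=2^\ell B$. Its rank is at most
\begin{equation}\label{startrank}
|a^{(0)}|\cdot2^{Y_0}\cdot\bigl(2^{14}\cdot3\cdot2^\ell B\bigr)^{\binom\kappa2}.
\end{equation}
Each summand is treated separately, by the following rules.
\begin{enumerate}
\item At step $t$, if $i_t\ne r$, apply Lemma~\ref{step} to the edge $\{r,i_t\}$. If $i_t=r$, do nothing; in this case $P_r(a^{(t-1)})=P_r(a^{(t)})$.
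\item At the end of phase $j$, apply \eqref{double} to every edge. This doubles $M$ and replaces $s_e$ by $\lfloor s_e/2\rfloor$.
\item Then double each $s_e$ as often as needed to make $\log s_e\ge y_{j+1}$. Each doubling takes one factor $\un2\ge\un2_e$ from the reserve. Discard the summand if its reserve does not suffice.
\item After phase $J$, apply Lemma~\ref{release} to every strip, and discard what is left of the reserve.
\end{enumerate}
Throughout phase $j$ we have $s_e\ge2^{y_j}\ge M^4$, and the choice of $B$ guarantees every divisibility condition. So all the operations are allowed.

Define the \emph{weight} of a summand as $\prod_e2^{-\ell}\sigma_e$. The initial weight is $B^{\binom\kappa2}$. Lemma~\ref{step} divides the weight of a summand in the ratio $M:1$, and \eqref{double} divides it equally between two identical summands. In rule~4 each edge reaches dimension $s_e2^{J+1}\ge2^N$. A summand of weight $w$ therefore yields a direct sum of $w$ copies of
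\begin{equation}\label{target}
\tens(K_W)^{\otimes N}\otimes\bigotimes_{e,d}\un2_{S_{e,d}}.
\end{equation}
It remains to choose $r_0$, the $i_t$ and $Y_0$ so that at most half of the weight is discarded.

\textbf{Size of the reserve.} Suppose for the moment that the reserve is unlimited. Choose $r_0,i_1,\dots,i_L$ independently and uniformly from $W$, and follow one summand by choosing at each split with probability proportional to weight. Equivalently, take independent bits $\xi_t$ with $\Pr[\xi_t=1]=1/(M+1)$, and move the root to $i_t$ whenever $\xi_t=1$. The root before step $t$ is uniform on $W$ and independent of $(i_t,\xi_t)$. Let $Y$ be the number of factors taken from the reserve.

Fix an edge $e$ and a phase $j$, and write $M=2^j$. For a step $t$ of this phase, let $I_t$ indicate that $\xi_t=0$ and that $e$ consists of the root and $i_t$. Then $\E I_t=\frac2{\kappa^2}\cdot\frac M{M+1}$. The steps of this phase increase $\log s_e$ by at least
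\[
G_{e,j}=\log(1+2/M)\sum_tI_t.
\]
By the choice of $L_j$,
\[
\E G_{e,j}\ge\nu_j\cdot\frac M{M+1}\cdot\frac M2\ln(1+2/M)\ge\nu_j(1-2/M).
\]

Let $t<t'$ be steps of the phase, and condition on $I_t=1$. If some bit strictly between them equals $1$, then the root before step $t'$ is again uniform. Otherwise the root is still in $e$, and $I_{t'}=1$ has probability at most $1/\kappa$. Thus
\[
\E[I_{t'}\mid I_t=1]\le\E I_{t'}+\frac1\kappa\Bigl(\frac M{M+1}\Bigr)^{t'-t-1}.
\]
Summing the covariances, and using $L_j=O(\kappa^22^{3j/2})$, gives
\[
\Var G_{e,j}\le\log^2(1+2/M)\,\frac{2L_j}{\kappa^2}\Bigl(1+\frac{2(M+1)}\kappa\Bigr)
=O\bigl(2^{-j/2}+2^{j/2}/\kappa\bigr).
\]
Writing $x_+=\max(x,0)$, we conclude that
\begin{equation}\label{deficit}
\E(\nu_j-G_{e,j})_+\le\frac{2\nu_j}M+\sqrt{\Var G_{e,j}}
=O\bigl(2^{-j/4}+2^{j/4}/\sqrt\kappa\bigr).
\end{equation}

At the end of phase $j$, rule~2 lowers $\log s_e$ by at most $1+2^{-j}$, because $s_e\ge M^4$. Suppose that the edge $e$ takes $Y_e\ge1$ factors from the reserve, the last one after phase $j$. Just before that last doubling,
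\[
y_{j+1}>\log s_e\ge14+\sum_{h=1}^j\bigl(G_{e,h}-1-2^{-h}\bigr)+Y_e-1.
\]
Hence $Y_e\le2+\sum_{h=1}^J(\nu_h-G_{e,h})_+$, which is also true if $Y_e=0$. Summing \eqref{deficit} over phases and edges gives
\[
\E Y=O\bigl(\kappa^2+\kappa^{3/2}\sqrt N\bigr).
\]
Put $Y_0=\lceil2\,\E Y\rceil$, and fix $r_0,i_1,\dots,i_L$ for which the conditional expectation of $Y$ is at most $\E Y$. By Markov's inequality, the summands with $Y\le Y_0$ carry at least half of the weight.

\textbf{Conclusion.} The procedure yields at least $Z=\frac12B^{\binom\kappa2}$ copies of \eqref{target}. By \eqref{fuel} and \eqref{startrank}, the initial tensor is a restriction of $\un{2^XZ}$ for an $X$ that satisfies the stated bound.

We have $\log B=O(\kappa^2N^4)$, so $\log Z=O(\kappa^4N^4)$. The procedure is a composition of $O(\kappa^2(N^3+\ell))$ degenerations, each applied to all summands at once and each of order $(2^\ell B)^{O(1)}$. Lemma~\ref{rules} gives $\log D=O(\kappa^4N^7\ell^2)$. None of these choices depends on the sets $S_{e,d}$.
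\end{proof}

\paragraph{Summary.} A step multiplies the rank of the initial tensor by about $1+1/M$. With probability about $1-1/\kappa$ it multiplies the dimension of an edge by $1+2/M$. This accounts for the main term $\kappa^2N/4$. The relative loss is $O(1/M)$, and $M$ grows fast enough for the losses on an edge to have a bounded sum.

\section{Upper bounds on the rank of the complete graph tensor}\label{secrank}

We now share one catalyst among many applications of Theorem~\ref{catalytic}. Write
\[
\rho(k,N)=\log\rank(\tens(K_k)^{\otimes N}).
\]

\subsection{Preliminaries}

\begin{lemma}\label{batch}
Suppose that $\un{2^X}\otimes\un Z\dg_D\un Z\otimes\psi_h$ for $h=1,\dots,u$. Then
\[
\log\rank(\psi_1\otimes\dots\otimes\psi_u)\le uX+O\bigl(\sqrt u\,\log(kuZD)\bigr).
\]
\end{lemma}
\begin{proof}
Let $m=\lceil\sqrt u\rceil$, and divide the indices into at most $m$ groups of size at most $m$. For each group $I$, Lemma~\ref{rules} gives
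\[
\un{(kmD+1)2^{|I|X}}\otimes\un{Z^m}\ \ge\ \un{Z^m}\otimes\bigotimes_{h\in I}\psi_h.
\]
Apply these restrictions one after another, with the same factor $\un{Z^m}$. The rank is at most $Z^m(kmD+1)^m2^{uX}$.
\end{proof}

We need a rough bound with explicit dependence on $k$.

\begin{lemma}\label{rough}
For all $k\ge2$ and $N\ge1$, we have $\rho(k,N)\le\frac14k^2N+O(k^5N^{27/28})$.
\end{lemma}
\begin{proof}
Let $\nu=\lceil N^{1/14}\rceil$ and $u=\lceil N/\nu\rceil$. Apply Theorem~\ref{catalytic} with $W=V$, with $\nu$ in place of $N$, and with empty sets $S_{e,d}$. Since $\ell^2=O(k)$, Lemma~\ref{batch} gives
\[
\rho(k,N)\le\tfrac14k^2(N+\nu)+O\bigl(uk^3\sqrt\nu+\sqrt u\,(k^5\nu^7+\log u)\bigr).
\]
Both $u\sqrt\nu$ and $\sqrt u\,\nu^7$ are $O(N^{27/28})$.
\end{proof}

We also use the standard transversal design.

\begin{lemma}\label{design}
Let $t\ge2$ be an integer and let $k\ge4t^2$. There are integers $\kappa\in[t,2t]$ and $u$, with $u\kappa^2\le k^2(1+3/t)$, such that $u$ cliques of size $\kappa$ cover all but at most $k^2/t$ edges of $K_k$.
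\end{lemma}
\begin{proof}
By Bertrand's postulate there is a prime $p\in[k/(2t),k/t]$. Put $\kappa=\lceil k/p\rceil$ and $u=p^2$. Then $t\le\kappa\le2t\le p$ and $p\kappa\le k(1+1/t)$.

Place the $k$ vertices at distinct points on $\kappa$ vertical lines of $\mathbb F_p^2$. Each of the $p^2$ non-vertical lines contains at most $\kappa$ vertices; enlarge each such set to size $\kappa$. An uncovered edge lies within a vertical line, and there are at most $kp\le k^2/t$ such edges.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The term $\binom\kappa2\ell$ in Theorem~\ref{catalytic} would cost $\log k$ per edge. We offset it by building further cliques from the tensors $\un2_{S_{e,d}}$.

\begin{proof}
For bounded $N$ the trivial estimate $\rho(k,N)\le\binom k2N$ suffices, so let $N$ be large. Suppose first that
\[
N^{11}\le k\le4N^{22}.
\]
Then $\ell=O(\log N)$. Lemma~\ref{design} with $t=N$ gives $u$ cliques of size $\kappa\in[N,2N]$, with $u\kappa^2\le k^2(1+3/N)$. The uncovered edges contribute at most $k^2$ to $\rho(k,N)$. It remains to produce $\tens(K_W)^{\otimes N}$ for each of the $u$ cliques $W$. Put $Q=\frac14\kappa^2N$.

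\textbf{Claim.} There is an absolute constant $C_1$ such that, for $12\le d\le\ell$, the tensor $\tens(K_W)^{\otimes N}$ is a restriction of a product of at most $Q_d=Q(1+C_1d^{-2})$ tensors $\un2_S$ with $|S|\le2d^2$.

To see this, apply Lemma~\ref{design} to $K_W$ with $t=d^2$. This is allowed because $\kappa\ge N\ge4\ell^4$. We get $u'$ cliques of some size $s\le2d^2$, with $u's^2\le\kappa^2(1+3d^{-2})$. Since $d=O(\log N)$, Lemma~\ref{rough} shows that each of them needs at most
\[
\lceil\rho(s,N)\rceil\le\tfrac14s^2N\bigl(1+O(s^3N^{-1/28})\bigr)
\le\tfrac14s^2N\bigl(1+O(d^{-2})\bigr)
\]
factors $\un2_S$, where $S$ is its vertex set. The at most $\kappa^2/d^2$ uncovered edges need $N$ factors each. This proves the claim.

Now make $u_0$ applications of Theorem~\ref{catalytic}. They produce $u_0$ cliques directly. For each $d$ they also produce $u_0\binom\kappa2$ factors $\un2_S$, on sets of size at most $2d^2$ that we are free to choose. By the claim, these suffice for any $\lfloor u_0\binom\kappa2/Q_d\rfloor$ further cliques. Altogether we can produce at least $u_0\gamma-\ell$ cliques of our choice, where
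\[
\gamma=1+\tbinom\kappa2\sum_{d=12}^\ell\frac1{Q_d}.
\]
So it is enough to take $u_0=\lceil(u+\ell)/\gamma\rceil$.

We have $1\le\gamma\le1+\ell$. Since $Q/Q_d\ge1-C_1d^{-2}$, we also have $Q\gamma\ge Q+\binom\kappa2(\ell-O(1))$. As $\kappa\ge N$, the bound on $X$ in Theorem~\ref{catalytic} becomes $X\le Q\gamma+O(\kappa^2)$. Therefore
\[
u_0X\le Q(u+2\ell+1)+O\bigl((u+\ell+1)\kappa^2\bigr)\le\tfrac14k^2N+O(k^2).
\]
Finally, $\sqrt{u_0}=O(k/N)$ and $\log(ku_0ZD)=O(N^{11}\ell^2)$. The error term in Lemma~\ref{batch} is thus $O(kN^{10}\log^2N)$, which is $O(k^2)$. This proves the theorem in the stated range of $k$.

If $k>4N^{22}$, apply Lemma~\ref{design} with $t=N^{11}$. The resulting cliques have size $\kappa\in[N^{11},2N^{11}]$, so the case just proved applies to them. Hence
\[
\rho(k,N)\le u\bigl(\tfrac14\kappa^2N+O(\kappa^2)\bigr)+Nk^2/t\le\tfrac14k^2N+O(k^2).\qedhere
\]
\end{proof}

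\subsection{Proof of Theorem~\ref{fixed}}

In this subsection implied constants depend on $k$. We use a single phase of the procedure, with a smaller catalyst.

\begin{lemma}\label{single}
For every sufficiently large $M$ there are positive integers $N_M=\Theta(M)$, $X$, $Z$ and $D$ such that
\[
\un{2^X}\otimes\un Z\dg_D\un Z\otimes\tens(K_k)^{\otimes N_M},
\]
where $X\le\frac14k^2N_M+O(\log M)$, $\log Z=O(M\log M)$ and $\log D=O(M^3\log M)$.
\end{lemma}
\begin{proof}
Take $W=V$ and empty sets $S_{e,d}$. Run $L=M^2$ steps of rule~1 from Section~\ref{secproofcat}, all with parameter $M$, and then apply Lemma~\ref{release} to every strip. Define $a^{(t)}$ by \eqref{lengths}. Start with no reserve, with $s_e=M^4$, and with $\sigma_e=2^\ell B$, where $B=(M+1)^{4M}$. As before, $|a^{(0)}|\le(M+2)(\frac M{M-1})^{M^2}$. So the initial tensor has rank at most $\exp(M)M^{O(1)}B^{\binom k2}$.

We make two changes. Before each use of Lemma~\ref{step}, round $\sigma_e$ down to a multiple of $2^\ell(M+1)$, which is a restriction. Also discard every summand in which the root has moved more than $2M$ times. In the remaining summands, at all times,
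\[
\sigma_e\ge2^\ell B(M+1)^{-2M}\Bigl(\frac M{M+1}\Bigr)^{M^2}-2^\ell(M+1)M^2\ge(M+1)^M.
\]
So the roundings together lower the weight of such a summand by a factor of at most $2$.

Consider again the random $r_0$, $i_t$ and $\xi_t$. Let $F_e$ count the steps on the edge $e$ with $\xi_t=0$, and let $F=\sum_eF_e$. Then $0\le F\le M^2$ and
\[
\E F=M^2\Bigl(1-\frac1k\Bigr)\frac M{M+1}.
\]
Thus $F\ge\E F-1$ with probability at least $1/(M^2+1)$. By Chernoff's bound, the probability that more than $2M$ bits equal $1$ is at most $\exp(-M/3)$. The vector $(F_e)$ takes $M^{O(1)}$ values. We can therefore fix $r_0$, the $i_t$ and a vector $(F_e)$ with $F\ge\E F-1$ so that the remaining summands with this vector have total weight $Z_1$, where
\[
M^{-O(1)}B^{\binom k2}\le Z_1\le B^{\binom k2}.
\]
These summands yield $Z_1$ copies of $\bigotimes_e\un{2^{g_e}}_e$, where $g_e=\lfloor F_e\log(1+2/M)\rfloor$.

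Now tensor together the $k!$ versions of this degeneration obtained by permuting the legs. The result is $\un Z\otimes\tens(K_k)^{\otimes N_M}$, with $Z=Z_1^{k!}$ and
\[
N_M=\frac{k!}{\binom k2}\sum_eg_e\ge\frac4{k^2}\cdot\frac{k!\,M}{\ln2}-O(1).
\]
Also $N_M=O(M)$. We can take $X=k!\,M/\ln2+O(\log M)$, which satisfies the stated bound. The construction composes $O(M^2)$ degenerations of order $2^{O(M\log M)}$, so Lemma~\ref{rules} gives the bound on $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed}]
Let $N$ be large, and apply Lemma~\ref{single} with $M=\lfloor cN/\log N\rfloor$. Choose $c=c(k)>0$ so small that $N_M\le N/2$ and $\log Z\le N/2$.

Suppose that we already have $\un q\dg\tens(K_k)^{\otimes(N-N_M)}$. Flattening shows that $q\ge2^{N/2}\ge Z$, so $q'=\lceil q/Z\rceil Z$ is at most $2q$. Then
\[
\un{2^Xq'}\ \dg\ \un{q'}\otimes\tens(K_k)^{\otimes N_M}\ \dg\ \tens(K_k)^{\otimes N}.
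\]
Passing from $N-N_M$ to $N$ thus adds at most $\frac14k^2N_M+O(\log N)$ to $\log q$. It adds $O(M^3\log M)=O(N^3/\log^2N)$ to the logarithm of the order.

Since $N_M=\Omega(N/\log N)$, the recursion reaches a bounded value of $N$ after $O(\log^2N)$ rounds. There we use the trivial restriction. We obtain $\un q\dg_D\tens(K_k)^{\otimes N}$ with
\[
\log q\le\tfrac14k^2N+O(\log^3N),\qquad\log D=O(N^3).
\]
This proves the bound on border rank.

For rank, take this degeneration with $\nu=\lceil N^{1/4}\rceil$ in place of $N$, and tensor together $\lceil N/\nu\rceil$ copies of it. Lemma~\ref{rules} gives
\[
\rho(k,N)\le\tfrac14k^2(N+\nu)+O\bigl((N/\nu)\log^3N+\nu^3\bigr)
\le\tfrac14k^2N+O(N^{3/4}\log^3N).\qedhere
\]
\end{proof}

\begin{thebibliography}{WCLG26}

\bibitem[Bin80]{Bin} D.~Bini. Relations between exact and approximate bilinear algorithms. Applications. \emph{Calcolo} 17 (1980), 87--97.

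\bibitem[BCK$^+$26]{BCK} C.~Brand, R.~Curticapean, P.~Kaski, B.~Li, I.~Orzel, T.~Seppelt and J.~Wang. Beyond bilinear complexity: what works and what breaks with many modes? arXiv:2602.11975, 2026.

\bibitem[CVZ19]{CVZ} M.~Christandl, P.~Vrana and J.~Zuiddam. Asymptotic tensor rank of graph tensors: beyond matrix multiplication. \emph{Computational Complexity} 28 (2019), 57--111. arXiv:1609.07476.

\bibitem[Kho26]{Kho} Khoruzhii. Preprint, 2026, Theorem~3. Cited after \cite[Section~2.2]{WCLG}.

\bibitem[Li26]{Li} B.~Li. Semidirect sums of tensors and the matrix multiplication exponent. arXiv:2611.04175, 2026.

\bibitem[Ope26]{OAI} OpenAI. An upper bound of $9/4$ for the matrix multiplication exponent. Preprint, \texttt{github.com/openai/math}, October 2026.

\bibitem[Pas26]{Pas} R.~Pass. Matrix multiplication from polynomial packings: a constructive and elementary proof of $\omega\le9/4$. arXiv:2610.28627, 2026.

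\bibitem[WCLG26]{WCLG} Z.~Wang, Y.~Cao, H.~Li and X.-S.~Gao. Three-block bounds for the asymptotic rank of weighted graph tensors. arXiv:2611.37796, 2026.

\bibitem[Zho26]{Zho} H.~Zhou. Asymptotic rank of weighted graph tensors via completely positive bounds. arXiv:2610.34273, 2026.

\end{thebibliography}
\end{document}
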